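# Gain saturation and anomalous photon statistics at the exceptional point of a double-quantum-dot circuit QED set-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voltage-biased double quantum dot (DQD) can supply the gain that makes two coupled circuit-QED cavities parity-time ($\mathcal{PT}$) symmetric. The effective description of this set-up is linear, and its own quantum noise drives the photon number to infinity. Here, we keep the full nonlinear DQD–cavity coupling and determine how the photon number scales at all times, for a large saturation photon number $n_s$. At the exceptional point it grows as $t^3$ until $t\sim n_s^{1/5}$, then as $(n_st)^{1/2}$, and levels off at $t\sim n_s^{1/3}$. The steady state has a universal non-Gaussian distribution with of order $n_s^{2/3}$ photons, compared with $n_s^{1/2}$ in the $\mathcal{PT}$-symmetric phase and $n_s$ in the broken phase. We also obtain an error bound for the linear theory and show that it fails long before the photon number reaches $n_s$. All results are proved from the quantum master equation, without factorizing any correlations.

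## I. Introduction

Two coupled resonators, one amplified and the other damped at the same rate, form the simplest $\mathcal{PT}$-symmetric system [1,2]. Its eigenfrequencies are real at strong coupling and complex at weak coupling. The two phases meet at an exceptional point (EP), where the eigenmodes coalesce. In the quantum regime this picture is incomplete, because amplification adds noise even at zero temperature [3] and every gain medium saturates.

Purkayastha, Kulkarni and Joglekar [4] showed how a $\mathcal{PT}$-symmetric Hamiltonian emerges for two cavities with a DQD in one of them. They derived the accompanying noise, which makes the photon number grow as $t$ in the symmetric phase and as $t^3$ at the EP. Their theory is linearized, and was expected to hold until the photon number approaches the saturation scale. It has no error estimate and does not describe what happens afterwards.

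Saturation has been studied in related models. Kepesidis et al. [5] treated saturable gain and loss semiclassically and simulated the noisy steady states. Coupled cavities have also been described by Scully–Lamb theory [6], and EPs above the lasing threshold by Maxwell–Bloch theory [7]. More recently, Tuquero et al. [8] found in truncated-Wigner simulations that nonlinear damping prevents noise-induced escape in a Duffing dimer. Lee [9] showed that Gaussian fluctuations in an open Dicke model diverge faster when the critical point is an EP, and left the finite-size scaling open. Critical EPs of spatially extended systems are treated by field theory in Refs. [10,11]. To our knowledge, the way saturation cuts off the divergence at the EP of a quantum gain–loss dimer has not been determined.

In this work, we solve this problem for the set-up of Ref. [4]. The main result is a two-sided bound on the photon number that is uniform in time and in the distance from the EP. We then identify the limiting steady state in all three regimes. An ordinary laser at threshold holds of order $n_s^{1/2}$ photons [12]. At the EP the exponent becomes $2/3$.

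Several ingredients have classical precedents. We use corrected test functions [13], averaging over fast orbits [14], and a Lyapunov function with a position–momentum cross term [15]. The $t^{1/2}$ growth of the squared amplitude of an undamped noisy quartic oscillator was found by Mallick and Marcq [16]. The distribution that we obtain in the symmetric phase is familiar from two-mode ring lasers [17].

Section II defines the model, and Sec. III eliminates the DQD with a controlled error. Section IV gives the dynamics and Sec. V the steady states. In Sec. VI we compare with the linearized theory, and Sec. VII concludes. The proofs are in the Appendices.

## II. Master equation for the DQD and the cavities

Under Coulomb blockade the DQD has an empty state $|0\rangle$ and upper and lower one-electron states $|1\rangle,|2\rangle$. We write $\sigma=|2\rangle\langle1|$ and $\sigma_z=|1\rangle\langle1|-|2\rangle\langle2|$. As in Ref. [4], the DQD and both cavities are resonant, and thermal photons are negligible.

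We start from the standard master equation in which only the leads, phonons and loss channels have been traced out, using the Born–Markov and secular approximations [18]. In the rotating frame,

$$
\dot\rho=-i\big[\lambda(\hat b_1^\dagger\hat b_2+\hat b_2^\dagger\hat b_1)+g(\sigma\hat b_1^\dagger+\sigma^\dagger\hat b_1),\rho\big]+\sum_{\ell=1,2}\kappa_\ell\mathcal D[\hat b_\ell]\rho+\Gamma\mathcal L_d\rho .\tag{1}
$$

Here $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$ and $\kappa_\ell>0$. The DQD dissipator is

$$
\mathcal L_d=\sum_{j\ne k}w_{jk}\mathcal D[|j\rangle\langle k|]+w_\phi\mathcal D[\sigma_z].
$$

The rates $w_{jk}$ are arbitrary as long as they connect all three states. We normalize them by $\mathcal L_d^\dagger\sigma=-\sigma$, so that $\Gamma$ is the decay rate of the DQD coherence. Equation (1) is our model, and no further approximation is made.

Let $N_1,N_2$ be the steady populations of the uncoupled DQD. We assume $\Delta N=N_1-N_2>0$ and put $n_{sp}=N_1/\Delta N$. The balanced gain–loss condition of Ref. [4] reads

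$$
G\equiv g^2\Delta N/\Gamma=(\kappa_1+\kappa_2)/2 .\tag{2}
$$

Let $Y$ be a diagonal matrix solving $\mathcal L_d^\dagger Y=\Delta N-\sigma_z$, and let $y=Y_{11}-Y_{22}$, which is positive (Appendix A). The saturation photon number is

$$
n_s\equiv\frac1\epsilon=\frac{\Gamma^2}{2yg^2}=\frac{\Delta N}{2y\,\delta},\tag{3}
$$

where $\delta=G/\Gamma$ is the small parameter of Ref. [4].

We study $\Gamma\to\infty$ with Eq. (2), $\kappa_\ell$ and $\mathcal L_d$ fixed, so that $n_s\to\infty$. We choose units with $\kappa_2=2$ and define

$$
\mu=\lambda^2-1 .
$$

The symmetric phase is $\mu>0$. The EP found in Ref. [4] lies at $\mu=\delta/(1-\delta)$, and "at the EP" will mean $0\le\mu=O(\epsilon)$.

The initial state is any fixed state with finite photon-number moments of all orders. The coupling satisfies $\lambda\le\lambda_0$ for an arbitrary fixed $\lambda_0$, and $\epsilon$ is sufficiently small. Positive constants $c,C$ are independent of $\epsilon$ and $t$, and of $\mu\geq0$ unless $\mu$ is said to be fixed. We write $X\asymp X'$ for $cX'\le X\le CX'$, and $X\simeq X'$ when the ratio tends to one.

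## III. Effective dynamics with saturable gain

We represent the state by its Husimi function

$$
Q(\alpha)=\langle\alpha_1,\alpha_2|\rho|\alpha_1,\alpha_2\rangle/\pi^2 ,
$$

which is a positive $3\times3$ matrix on the DQD states. For a matrix function $F$ we write $\langle F\rangle=\int\mathrm{tr}(FQ)\,d^4\alpha$. The photon statistics follow from

$$
\langle|\alpha_\ell|^{2k}\rangle=\langle(\hat n_\ell+1)\cdots(\hat n_\ell+k)\rangle .
$$

Put $u=|\alpha_1|^2$ and $\partial_\ell=\partial/\partial\alpha_\ell$. The gain lost to saturation is

$$
s(u)=\frac{G\epsilon u}{1+\epsilon u},
$$

and the effective generator is

$$
\mathcal M=\big[\big((1-s)\alpha_1-i\lambda\alpha_2\big)\partial_1-(\alpha_2+i\lambda\alpha_1)\partial_2+\mathrm{c.c.}\big]+D_1\partial_1\bar\partial_1+2\partial_2\bar\partial_2 ,\tag{4}
$$

with $D_1=2Gn_{sp}-2$.

Appendix A shows in what sense $\mathcal M$ replaces Eq. (1). Let $f(\alpha)$ be real and smooth, with polynomially bounded derivatives. Then there are Hermitian matrix functions $\tilde f$ and $R$, linear in $f$, such that

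$$
\frac{d}{dt}\langle\tilde f\rangle=\langle\mathcal Mf+R\rangle\tag{5}
$$

holds exactly, with

$$
\begin{aligned}
\|\tilde f-f\|&\le C\big(\sqrt\epsilon\,|\nabla f|+\epsilon|\nabla^2f|\big),\\
\|R\|&\le C\sqrt\epsilon\,\Big[(1+\sqrt\epsilon|\alpha|)|\nabla f|+(1+|\alpha|)\sum_{j=2}^4|\nabla^jf|\Big].
\end{aligned}\tag{6}
$$

These bounds hold at every field amplitude. Since $Q\ge0$, they can be averaged just as in classical probability.

The drift in Eq. (4) is simplest in the variables $a=\alpha_1$ and $p=\alpha_1-i\lambda\alpha_2$:

$$
\dot a=p-sa,\qquad \dot p=-(\mu+s)a .\tag{7}
$$

This describes a particle in a plane with spring constant $\mu+s$. Saturation therefore acts twice, as a friction and as a restoring force. At the EP it is the only restoring force.

## IV. Growth of the photon number at balanced gain and loss

Define

$$
\tau=\sqrt{\mu n_s}+n_s^{1/3},\qquad h=\min\{1+t,\tau\}.
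$$

Our main result, proved in Appendix B, is that for $\ell=1,2$, all $t\ge0$ and all $1\le\lambda\le\lambda_0$,

$$
\boxed{\;\langle\hat n_\ell(t)\rangle+1\;\asymp\;\mathcal N\equiv\min\Big\{h^3,\ \frac h\mu,\ \sqrt{n_sh}\Big\}.\;}\tag{8}
$$

The same bounds hold in every steady state, with $h=\tau$.

For fixed $\mu>0$, the linear growth found in Ref. [4] stops at $t\sim n_s^{1/2}$. At the EP there are three stages:

$$
\langle\hat n_\ell(t)\rangle+1\asymp
\begin{cases}
t^3,&1\le t\le n_s^{1/5},\\
(n_st)^{1/2},&n_s^{1/5}\le t\le n_s^{1/3},\\
n_s^{2/3},&t\ge n_s^{1/3}.
\end{cases}\tag{9}
$$

These exponents have a simple interpretation. Noise feeds the energy $|p|^2+G\epsilon u^2/2$ at a constant rate. At first the particle is free, so $|p|^2\sim t$ and $u\sim t^3$. Once the quartic potential confines it, $\epsilon u^2\sim t$. Finally, friction removes energy at a rate of order $\epsilon^2u^3$, which balances the noise when $u\sim\epsilon^{-2/3}$.

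## V. Signatures of the exceptional point in the steady state

For $\mu\ge0$, Eq. (8) gives the steady photon number

$$
\langle\hat n_\ell\rangle\asymp\min\{\sqrt{n_s/\mu},\,n_s^{2/3}\}.\tag{10}
$$

The EP thus controls a window of width $\mu\sim n_s^{-1/3}$. Energy balance also gives a sum rule that holds uniformly across this window (Appendix B):

$$
\mu\frac{\langle\hat n_1^2\rangle}{n_s}+G\frac{\langle\hat n_1^3\rangle}{n_s^2}=\lambda^2n_{sp}+O(n_s^{-1/6}).\tag{11}
$$

The limits below hold for any choice of steady states and are proved in Appendix C.

### A. $\mathcal{PT}$-symmetric phase

Fix $\mu>0$, and let $K=\lambda^2/\mu$ be the Petermann factor of the two supermodes. In units of $\sqrt{Kn_{sp}n_s}$, their intensities $I_\pm$ have the limiting density

$$
\propto\exp\big[-(I_+^2+I_-^2+4I_+I_-)\big],\tag{12}
$$

and their relative phase is uniform. For either cavity,

$$
\langle\hat n_\ell\rangle\simeq\frac{\sqrt{\pi/3}}{\ln(2+\sqrt3)}\sqrt{Kn_{sp}n_s},\qquad g^{(2)}(0)\to\frac3\pi\ln^2(2+\sqrt3)\approx1.66 .\tag{13}
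$$

### B. Exceptional point

The factor $K$ diverges as $\mu\to0$. By Eq. (10), saturation cuts it off at $K\sim n_s^{1/3}$. For $0\le\mu=o(n_s^{-1/3})$, define

$$
N_*=\left(\frac{2n_{sp}\,\kappa_2}{\kappa_1+\kappa_2}\right)^{1/3}n_s^{2/3}.\tag{14}
$$

Then $\hat n_\ell/N_*$ has a limiting distribution that contains no parameters and is the same for both cavities. It is fixed by the unique stationary law of the diffusion (C3). Its moments $c_k=\lim\langle\hat n_\ell^k\rangle/N_*^k$ all exist, and

$$
\boxed{\;c_3=\tfrac12,\qquad 0.43<c_1<0.71 .\;}\tag{15}
$$

The tail of the limiting distribution is bounded by $Ce^{-cx^3}$. The leads and phonons affect the result only through $n_s$ and $n_{sp}$.

### C. $\mathcal{PT}$-broken phase

Fix $0<\lambda<1$. Then $|\alpha_1|^2/n_s$ converges in probability to a constant, and

$$
\langle\hat n_1\rangle\simeq\frac{1-\lambda^2}{\lambda^2+\kappa_1/2}\,n_s,\qquad\langle\hat n_2\rangle\simeq\lambda^2\langle\hat n_1\rangle .\tag{16}
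$$

This is the usual semiclassical gain-clamping value, here derived from Eq. (1). The steady-state exponent therefore takes the values $1/2$, $2/3$ and $1$ across the transition.

## VI. Comparison with the linearized theory

Let $\mathcal M_0$ be Eq. (4) with $s=0$. It is exactly the phase-space generator of the microscopically derived local Lindblad equation in Sec. VI of Ref. [4].

For $\mu\ge0$, put

$$
T=1+t,\qquad T_\mu=\min\{T,\mu^{-1/2}\},\qquad\zeta=T^2T_\mu^3/n_s .
$$

The linear theory predicts a photon number of order $\mathcal N_0=TT_\mu^2$. In Appendix D we show that, for every fixed polynomial $f$ in the rescaled quadratures $\alpha/\sqrt{\mathcal N_0}$ and $\bar\alpha/\sqrt{\mathcal N_0}$,

$$
\big|\langle f\rangle_t-\langle f\rangle_t^{\rm lin}\big|\le C\sqrt\zeta\qquad(\zeta\le1).\tag{17}
$$

Hence the linear $\mathcal{PT}$-symmetric theory, including its noise, is asymptotically exact for $t\ll t_*$, where

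$$
t_*=n_s^{1/2}\quad(\text{fixed }\mu>0),\qquad t_*=n_s^{1/5}\quad(\text{at the EP}).\tag{18}
$$

Both scales are sharp. For $t\gg t_*$, Eq. (8) shows that the linear theory overestimates the photon number by a diverging factor.

At time $t_*$ the cavities hold only $n_s^{1/2}$ and $n_s^{3/5}$ photons, respectively. The criterion $g\sqrt{n}\lesssim\Gamma$ of Ref. [4], which amounts to $n\lesssim n_s$, is therefore not sufficient. At balance the net linear damping vanishes, so even a small fractional change of the gain accumulates over time.

## VII. Summary and outlook

We have determined the fate of the emergent $\mathcal{PT}$-symmetric dynamics once the saturation of the DQD is included. The linear description has a finite lifetime, given by Eq. (18). The EP nevertheless leaves a permanent signature: an undriven steady state with of order $n_s^{2/3}$ photons and a universal distribution. Since $Q$ is the distribution sampled by ideal heterodyne detection, Eqs. (11), (13) and (15) can in principle be tested without a coherent probe.

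The results are asymptotic. If only the leads contribute to $\mathcal L_d$, with equal couplings and large bias, Eq. (3) gives $n_s=\cos\theta/(3\delta)$, where $\theta$ is the DQD mixing angle. For the strongly inverted operating point of Ref. [4] this is about 15. Separating the stages in Eq. (9) therefore requires a much smaller $\kappa_\ell/\Gamma$.

We have not found $c_1$ in closed form, nor treated the crossover window on the broken side of the EP. Detuning, Kerr nonlinearity and higher-order EPs are natural next steps.

## Appendix A: Elimination of the DQD

### 1. Exact phase-space equation

The Hamiltonian in Eq. (1) conserves $\hat n_{\rm tot}=\hat n_1+\hat n_2+|1\rangle\langle1|$. Jumps raise it by one at a rate at most $C\Gamma$. Photon loss lowers it at a rate at least $(n_{\rm tot}-1)\min\kappa_\ell$. At fixed $\Gamma$, all its moments thus stay bounded in time, a steady state exists, and every steady state has finite moments. Consequently $Q$ is a Schwartz function, and we may integrate by parts.

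Using $\hat b^\dagger|\alpha\rangle\langle\alpha|=(\bar\alpha+\partial)|\alpha\rangle\langle\alpha|$ and its adjoint, Eq. (1) becomes $d\langle F\rangle/dt=\langle(\Gamma\mathcal A+\mathcal B+\mathcal C)F\rangle$, where

$$
\begin{aligned}
\mathcal AF&=\mathcal L_d^\dagger F+i[z\sigma^\dagger+\bar z\sigma,F],\qquad z=\beta\alpha_1,\quad\beta=g/\Gamma,\\
\mathcal BF&=-ig\,\sigma\,\partial_1F+ig\,(\bar\partial_1F)\sigma^\dagger,\\
\mathcal C&=-\big[(\tfrac{\kappa_1}2\alpha_1+i\lambda\alpha_2)\partial_1+(\alpha_2+i\lambda\alpha_1)\partial_2+\mathrm{c.c.}\big]+\kappa_1\partial_1\bar\partial_1+2\partial_2\bar\partial_2 .
\end{aligned}
$$

Note that $g\beta=G/\Delta N$ is fixed.

### 2. Correctors

Put $J=i(\bar z\sigma-z\sigma^\dagger)$. Direct calculation gives

$$
\mathcal A\sigma=-\sigma+iz\sigma_z,\qquad\mathcal AJ=-J-2|z|^2\sigma_z,\qquad\mathcal AY=\Delta N-\sigma_z+yJ .
$$

Hence $\mathcal A(Y+yJ)=\Delta N-(1+2y|z|^2)\sigma_z$. Averaging these identities in a stationary state of the driven DQD and using $\|\sigma\|=1$ gives $|z|\Delta N\le|1+2y|z|^2|$ for all $z$. This forces $y>0$. In particular, $\beta\asymp\sqrt\epsilon$ and $2y|z|^2=\epsilon u$.

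The matrix

$$
X(z)=\sigma+\frac{iz\,(Y+yJ)}{1+2y|z|^2}
$$

is bounded together with all its derivatives. It satisfies $X=\sigma+O(|z|)$ and

$$
\mathcal AX=-\sigma+\frac{iz\Delta N}{1+\epsilon u}.\tag{A1}
$$

Let $Y'$ be a diagonal solution of $\mathcal L_d^\dagger Y'=N_2-|2\rangle\langle2|$. We define $\tilde f=f+F_1+F_2$, with

$$
F_1=-i\beta X\partial_1f+\mathrm{h.c.},\qquad F_2=2\beta^2Y'\partial_1\bar\partial_1f .
$$

By Eq. (A1),

$$
\mathcal Bf+\Gamma\mathcal AF_1=\frac{G}{1+\epsilon u}(\alpha_1\partial_1+\mathrm{c.c.})f .
$$

Since $\sigma^2=0$ and $\sigma\sigma^\dagger=|2\rangle\langle2|$,

$$
\begin{aligned}
\mathcal BF_1&=2g\beta\,|2\rangle\langle2|\,\partial_1\bar\partial_1f+O(\beta|\nabla f|+|z||\nabla^2f|),\\
\Gamma\mathcal AF_2&=2g\beta\,(N_2-|2\rangle\langle2|)\,\partial_1\bar\partial_1f+O(|z||\nabla^2f|).
\end{aligned}
$$

The explicit terms add to $\mathcal Cf$ to give $\mathcal Mf$, because $\kappa_1+2g\beta N_2=D_1$. The remaining terms are $\mathcal BF_2$, $\mathcal CF_1$ and $\mathcal CF_2$. Each $\alpha$-derivative of $X$ brings a factor $\beta$, and the drift in $\mathcal C$ is $O(|\alpha|)$. These terms therefore obey Eq. (6), which proves Eqs. (5) and (6).

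## Appendix B: Bounds uniform in time

### 1. Energy and scales

Here $\mu\ge0$. Define $V(u)=\mu u+\int_0^us$ and

$$
E=1+|p|^2+V(u),\quad B=\mathrm{Re}\,\bar ap,\quad L=\mathrm{Im}\,\bar ap,\quad S=s(\mu+s)u .
$$

Along the drift (7),

$$
\dot E=-2S,\qquad\dot B=|p|^2-sB-(\mu+s)u,\qquad\dot L=-sL .\tag{B1}
$$

Let $U(E)=V^{-1}(E)$, so that $u\le U$, and let

$$
r(E)=\frac{\epsilon E}{\mu+\sqrt{\epsilon E}+\epsilon E}.
$$

The function $r$ increases, $r/E$ decreases, and $|r^{(j)}|\le Cr/E^j$. Concavity of $s$ gives $\frac12(\mu+s)u\le V\le(\mu+s)u$. Together with $s\asymp\min(1,\epsilon u)$, this yields

$$
\begin{gathered}
r\asymp s(U),\qquad E\asymp(\mu+r)U,\qquad|\alpha|^2\le CU,\\
U(h)\asymp\min\{h/\mu,\sqrt{h/\epsilon}\},\qquad\epsilon U(\tau)\asymp r(\tau)\asymp1/\tau\le\epsilon^{1/3}.
\end{gathered}\tag{B2}
$$

In particular, $h\le C\mathcal N$ and $\epsilon\mathcal N\le C/\tau$.

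### 2. Upper bound

Take $W=E-\vartheta rB$ with a small fixed $\vartheta>0$. We have $|B|\le\sqrt{UE}$ and $r^2U\le CE$. It follows that

$$
W\asymp E,\qquad|\nabla W|\le C\sqrt E,\qquad|\nabla^jW|\le C\quad(2\le j\le4).
$$

From Eq. (B1),

$$
\dot W=-2S-\vartheta r|p|^2+\vartheta rsB+\vartheta r(\mu+s)u+2\vartheta r'SB .
$$

Now $|r'B|\le C$, $r|sB|\le(r|p|^2+S)/2$ and $|p|^2\ge E-1-(\mu+s)u$. For small $\vartheta$, therefore,

$$
\dot W\le-\tfrac12\vartheta r(E-1)+\big(\tfrac32\vartheta r-s\big)(\mu+s)u .
$$

The last term is positive only if $s(u)\le C\vartheta s(U)$. By concavity this implies $u\le C\vartheta U$, and the term is then at most $C\vartheta^2rE$. Thus $\dot W\le-\vartheta rE/4+1$.

Apply Eq. (5) to $f=W^k$. The diffusion terms are $O(E^{k-1})$, and

$$
\|R\|\le C(\sqrt{\epsilon U}+\epsilon U)E^{k-1}.\tag{B3}
$$

If $\epsilon U\le1$, this is $O(E^{k-1})$. Otherwise $r\asymp1$ and $U\asymp E$, so it is $O(\epsilon rE^k)$. Hence

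$$
\mathcal Mf+R\le-crE^k+CE^{k-1}\le-cE^k/\tau+CE^{k-1}.
$$

The last step uses $r\ge c/\tau$ for $E\ge\tau$, and $E^k/\tau\le E^{k-1}$ otherwise.

By Eq. (6), $e_k=\langle\widetilde{W^k}\rangle\asymp\langle E^k\rangle$. So $\dot e_k\le-ce_k/\tau+Ce_{k-1}$ with $e_0=1$, and induction gives $\langle E^k\rangle\le Ch^k$. Since $U$ is concave, $U(E)\le U(h)(1+E/h)$, and thus $\langle U^k\rangle\le CU(h)^k$.

For the short-time bound, take $f=(1+u)^k$. Using $\epsilon|\alpha|^2\le CE$, we find $\mathcal Mf+R\le C(1+u)^{k-1/2}\sqrt E$. Hölder's inequality gives $d\langle\tilde f\rangle^{1/2k}/dt\le C\sqrt{1+t}$, so $\langle u^k\rangle\le C(1+t)^{3k}$. Since $\tau^3\ge cU(\tau)$, these estimates combine to

$$
\langle E^k\rangle\le Ch^k,\qquad\langle|\alpha|^{2k}\rangle\le C\mathcal N^k\tag{B4}
$$

for every $k$. In a steady state $\dot e_k=0$, which gives Eq. (B4) with $h=\tau$.

### 3. Energy balance

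Equation (4) gives

$$
\mathcal ME=2\lambda^2Gn_{sp}-2S+D_1(s+us').
$$

The remainder obeys Eq. (B3) with $k=1$, so

$$
\frac d{dt}\langle\tilde E\rangle=2\lambda^2Gn_{sp}-2\langle S\rangle+O(\epsilon^{1/6}).\tag{B5}
$$

In a steady state, substitute $s=G\epsilon u[1+O(\epsilon u)]$ and use Eq. (B4) to bound the corrections. This proves Eq. (11).

In general, $S\le CrE\le C(E/\tau)(1+E/\tau)$. The Cauchy–Schwarz inequality and Eq. (B4) then give $\langle S\rangle\le C\sqrt{\langle E\rangle/\tau}$. By Eq. (B5), $\langle\tilde E\rangle$ increases at a rate of at least one whenever it is below $c\tau$. Therefore

$$
\langle E\rangle\ge ch .\tag{B6}
$$

### 4. Lower bound

A large energy might reside entirely in $p$ at particular times. We exclude this using the angular momentum $L$.

Since $\langle|\alpha_\ell|^2\rangle\ge1$, we may assume that $h$ exceeds a large constant. Freeze $h$ and $\mathcal N$ at time $t$. Consider the window $[t-\eta h,t]$ with a small fixed $\eta$, and put $x(t')=\langle u\rangle_{t'}/\mathcal N$. The constants $c,C$ below do not depend on $\eta$.

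Equations (5), (B1) and (B4) give

$$
\frac d{dt'}\langle\tilde B\rangle\ge\tfrac12\langle E\rangle-C\langle(\mu+s)u\rangle-C\ge ch-Ch\sqrt x-C .
$$

Here we used Eq. (B6), $\langle u^2\rangle\le\langle u\rangle^{1/2}\langle u^3\rangle^{1/2}$, and $\mu\mathcal N,\epsilon\mathcal N^2\le h$. Also $|\langle\tilde B\rangle|\le Ch^2\sqrt x+C$, because $\mathcal N\le h^3$.

Integrate the inequality against a smooth bump function on the window, and move the time derivative onto the bump. With a bar denoting the window average,

$$
c\le\frac{C}{\eta}\,\overline{\sqrt x}+\frac C{\eta h}.
$$

Thus $\bar x\ge c\eta^2$ once $h\ge h_0(\eta)$.

Next, $L=-\lambda\,\mathrm{Re}\,\bar\alpha_1\alpha_2$, so the diffusion in the second cavity gives $\mathcal ML^2\ge u-2sL^2$. By Eqs. (6) and (B4), the mean remainder is $O(\epsilon^{1/6}\mathcal N)$ and the mean corrector is $o(\mathcal Nh)$. Moreover,

$$
\langle sL^2\rangle\le\langle L^2\rangle^{3/4}\langle s^4L^2\rangle^{1/4}\le Ch^{-1}(\mathcal Nh)^{1/4}\langle L^2\rangle^{3/4}.
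$$

For small $\epsilon$, the quantity $Z=\eta^4+\langle\widetilde{L^2}\rangle/(\mathcal Nh)$ is therefore at least $\eta^4/2$ and satisfies

$$
h\dot Z\ge x-CZ^{3/4}.\tag{B7}
$$

Suppose that $Z(t)\le3\eta^4$. Since $h\,dZ^{1/4}/dt'\ge-C$, we then have $Z\le C\eta^4$ throughout the window. Integrating Eq. (B7) gives $3\eta^4\ge c\eta^3-C\eta^4$, which is false for small $\eta$. With such an $\eta$ fixed, $\langle L^2\rangle_t\ge c\mathcal Nh$.

Finally, $|L|\le C|\alpha_\ell||p|$ for both $\ell=1$ and $\ell=2$. Hence

$$
c\mathcal Nh\le C\langle|\alpha_\ell|^2\rangle^{1/2}\langle|\alpha_\ell|^2|p|^4\rangle^{1/2}\le C\langle|\alpha_\ell|^2\rangle^{1/2}\mathcal N^{1/2}h .
$$

Together with Eq. (B4), this proves Eq. (8). The same steps apply in a steady state.

## Appendix C: Limiting steady states

Averaging a steady state over the rotations $e^{i\varphi\hat n_{\rm tot}}$ preserves stationarity and the photon statistics. We may therefore assume invariance under a common phase rotation of $\alpha_1,\alpha_2$. For $\mu\ge0$, Eq. (B4) makes the rescaled distributions tight and ensures convergence of their moments along convergent subsequences. It remains to identify every subsequential limit $\nu$.

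### 1. A uniqueness criterion

We use an argument of a standard type [19]. Let $\mathcal E$ be an elliptic diffusion generator with smooth coefficients on a connected open set. Let $\nu_1,\nu_2$ be probability measures on that set with $\int\mathcal E\phi\,d\nu_i=0$ for all compactly supported $C^2$ functions $\phi$. Suppose there are compactly supported smooth cutoffs $\chi_j\ge0$ with

$$
\chi_j\to1\ \text{pointwise},\qquad\int|\mathcal E\chi_j|\,d\nu_i\to0 .\tag{C1}
$$

Then $\nu_1=\nu_2$.

Indeed, both measures have smooth densities by elliptic regularity. Call their difference $d$. By Kato's inequality, $\mathcal E^*|d|$ is a nonnegative measure, and testing it with $\chi_j$ shows that it vanishes. So $|d|\pm d$ are nonnegative solutions. By the strong maximum principle, each is either zero or strictly positive. Since $\int d=0$, it follows that $d=0$.

### 2. Symmetric phase

The supermode amplitudes are $a_\pm=(a\pm ip/\sqrt\mu)/2$, and $a=a_++a_-$. Their drift is

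$$
\dot a_\pm=\mp i\sqrt\mu\,a_\pm-\tfrac12(1\pm i/\sqrt\mu)\,sa .
$$

Each has diffusion constant $KGn_{sp}/2$. Put $\xi_\pm=a_\pm/(Kn_{sp}n_s)^{1/4}$ and $I_\pm=|\xi_\pm|^2$.

For a compactly supported $f(\xi)$, Eq. (6) gives $R=O(\epsilon^{3/4})$. At order one, Eq. (5) shows that $\nu$ is invariant under the fast rotation. Hence it is invariant under both phases separately.

For phase-independent $f$ the fast term vanishes, and we divide Eq. (5) by $\sqrt\epsilon$. Phase averaging replaces $|a|^2a$ in the equation for $a_\pm$ by $(|a_\pm|^2+2|a_\mp|^2)a_\pm$. Thus $\nu$ is stationary for

$$
\sum_\pm\big[\partial_{\xi_\pm}\partial_{\bar\xi_\pm}-(I_\pm+2I_\mp)(\xi_\pm\partial_{\xi_\pm}+\mathrm{c.c.})\big].
$$

Phase invariance extends this identity to all test functions. Equation (12) is a solution. It is the only one with finite moments, because radial cutoffs satisfy Eq. (C1).

With $I=I_++I_-$ and $\varkappa=(I_+-I_-)/I$, the weight is $I\,e^{-I^2(3-\varkappa^2)/2}\,dI\,d\varkappa$ on $|\varkappa|\le1$. Its integral is $\ln(2+\sqrt3)/\sqrt3$, and its integral against $I$ is $\sqrt\pi/3$. The second moment of the rescaled intensity is $\langle I_+^2+I_-^2+4I_+I_-\rangle=1$, by homogeneity. Since $\alpha_2$ is a combination of $a_\pm$ with coefficients of modulus one, Eq. (13) holds for both cavities.

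### 3. Exceptional point

**Averaged equation.** Put $\omega^2=G\epsilon N_*\asymp\epsilon^{1/3}$, and rescale

$$
a=\sqrt{N_*}\,A,\qquad p=\omega\sqrt{N_*}\,P,\qquad v=|A|^2 .
$$

Then $|\alpha_2|^2/N_*-v\to0$. For compactly supported $f(A,P)$, Eq. (6) gives $R=O(\sqrt\epsilon)=o(\omega^2)$.

At order $\omega$, Eq. (5) shows that $\nu$ is invariant under the flow $\dot A=P$, $\dot P=-vA$. This flow conserves $H=|P|^2+v^2/2$ and the rescaled angular momentum $L=\mathrm{Im}\,\bar AP$. Together with the phase rotation, it acts transitively on each level set of $(H,L)$. So $\nu$ is determined by its $(H,L)$ marginal.

From here on a bar denotes the orbit average. Along an orbit,

$$
\dot v^2=4(vH-v^3/2-L^2),\qquad\ddot v=2H-3v^2 .
$$

Averaging $\ddot v$ and $d(v\dot v)/dt$ gives

$$
\overline{v^2}=\overline{|P|^2}=\tfrac23H\equiv v_c^2,\qquad5\overline{v^3}=6H\bar v-4L^2 .\tag{C2}
$$

The allowed region is $\psi\equiv v_c^3-L^2\ge0$, and its boundary consists of circular orbits. For $H>0$, the variable $v$ oscillates in a nondegenerate cubic well. Its averages are therefore smooth in $(H,L)$ up to the boundary.

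Now take $f=\phi(H_\epsilon,L)$ with $H_\epsilon=(E-1)/(\omega^2N_*)$. Since $\mu=o(\omega^2)$, the function $H_\epsilon$ converges to $H$ locally, with all derivatives. The conservative part of Eq. (7) annihilates $f$ exactly. The rest of $\mathcal M$, divided by $\omega^2$, tends to $\partial_P\bar\partial_P-v(A\partial_A+\mathrm{c.c.})$, because $\omega^4N_*=2Gn_{sp}$. Thus $\int\mathcal E\phi\,d\nu=0$ for all $\phi\in C_c^\infty(\mathbb R^2)$, where

$$
\mathcal E=\tfrac23H\,\partial_H^2+L\,\partial_H\partial_L+\tfrac14\bar v\,\partial_L^2+(1-2\overline{v^3})\,\partial_H-\bar vL\,\partial_L .\tag{C3}
$$

Let $\mathsf A$ be the symmetric matrix of second-order coefficients. Its determinant is $(\bar v\,\overline{|P|^2}-L^2)/4$. This is positive for $\psi>0$, by $L^2=v|P|^2-\dot v^2/4$ and the Cauchy–Schwarz inequality.

**Moments.** Taking $\phi=H$ gives $c_3=1/2$. Taking $\phi'(H)$ to be a bump that shrinks to $H=0$ shows that there is no atom at the origin. For general $\phi(H)$, stationarity is a first-order equation for the marginal of $H$. Its solution is the density

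$$
\propto H^{1/2}\exp\Big[-3\int_0^H\frac{m(H')}{H'}\,dH'\Big],\tag{C4}
$$

where $m(H)$ is the conditional mean of $\overline{v^3}$.

By Eq. (C2), Jensen's inequality and $v\le\sqrt{2H}$,

$$
k_-\equiv2(2/3)^{3/2}\le\frac{2m}{H^{3/2}}\le\frac{4\sqrt2}3\equiv k_+ .
$$

So $H^{3/2}$ has a density whose logarithmic slope lies between $-k_+$ and $-k_-$. It is therefore stochastically bounded on both sides by exponential variables. This proves the tail bound, and gives

$$
(1/3)!\;k_+^{-1/3}\le\langle\sqrt H\rangle\le(1/3)!\;k_-^{-1/3},\qquad(1/3)!\approx0.893 .
$$

Equation (C2) also gives $\bar v^2\le2H/3$ and $(\overline{v^2})^2\le\bar v\,\overline{v^3}\le6H\bar v^2/5$. Hence

$$
\sqrt{10H/27}\le\bar v\le\sqrt{2H/3}.
$$

Combining the last two displays gives the bounds on $c_1$ in Eq. (15).

**Uniqueness.** Near a circular orbit the variance of $v$ is $\psi/(3v_c)+O(\psi^2)$, so $\bar v=v_c-\psi/(6v_c^2)+O(\psi^2)$. Substituting in Eq. (C3), we find, locally uniformly in $H>0$,

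$$
\mathsf A\nabla\psi=O(\psi),\qquad\nabla\psi\cdot\mathsf A\nabla\psi=\tfrac56v_c\psi+O(\psi^2),\qquad\mathcal E\psi=\tfrac56v_c+O(\psi).\tag{C5}
$$

Let $\chi_0(H)\ge0$ be smooth with compact support in $H>0$. Test with $\chi_0\,\varepsilon\,\gamma(\psi/\varepsilon)$, where $\gamma$ is the identity near zero and constant at large argument. As $\varepsilon\to0$, Eq. (C5) and dominated convergence give $\int_{\psi=0}\chi_0v_c\,d\nu=0$. So the boundary carries no mass.

Equation (C5) also shows that $\mathcal E\ln\psi$ and $\mathsf A\nabla\ln\psi$ are bounded on the support of $\chi_0$. Put $\xi=-(\ln\psi)/M$. For any $C^2$ function $\Theta$ that has bounded slope and vanishes for $\xi\ge2$,

$$
\mathcal E[\chi_0\Theta(\xi)]=\Theta\,\mathcal E\chi_0+\chi_0\Theta''\,\nabla\xi\cdot\mathsf A\nabla\xi+O(1/M).\tag{C6}
$$

Let $\theta$ be a smooth step from one to zero on $[1,2]$, and choose $\Theta''=|\theta''|$. Integrate Eq. (C6) against $\nu$. The left side gives zero. As $M\to\infty$, the first term on the right tends to $\Theta(0)\int\mathcal E\chi_0\,d\nu=0$. Hence the integral of the second term tends to zero as well. Using Eq. (C6) again with $\Theta=\theta$, we obtain

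$$
\limsup_{M\to\infty}\int\big|\mathcal E[\chi_0\theta(\xi)]\big|\,d\nu\le\int|\mathcal E\chi_0|\,d\nu .
$$

Let $\chi_0$ switch on at $H\sim\varepsilon$ and off at $H\sim1/\varepsilon$. By Eq. (C4), the right side is then $O(\sqrt\varepsilon)$. Condition (C1) holds, so the limit $\nu$ is unique.

### 4. Broken phase

Put $s_0=1-\lambda^2$ and $q=p-s_0a$. Along Eq. (7), the function $f=|q|^2+\lambda^2\int_0^u(s-s_0)$ satisfies

$$
\dot f=-2s_0|q|^2-2\lambda^2(s-s_0)^2u .
$$

Equations (5) and (6) then give $\langle|q|^2+(s-s_0)^2u\rangle\le C+C\epsilon\langle|\alpha|^2\rangle$. Since $s(\infty)=G>s_0$, we have $u\le C/\epsilon+C(s-s_0)^2u$. Also $|\alpha|^2\le C(u+|q|^2)$. Absorbing the last term, we get

$$
\langle|q|^2+(s-s_0)^2u\rangle\le C .\tag{C7}
$$

It remains to exclude weight near the unstable origin. Under $\mathcal M_0$, the coordinate $w=p+\sqrt{s_0}\,a$ grows at rate $\sqrt{s_0}$ and has a diffusion constant $D_w>0$. Take $x=\sqrt{s_0}|w|^2/D_w$ and $f=-1/(1+x)$. Then

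$$
\mathcal M_0f=\sqrt{s_0}\,\frac{1+x+2x^2}{(1+x)^3}\ge\frac{\sqrt{s_0}}{(1+x)^2}.
$$

The derivatives of $f$ are $O((1+|w|)^{-3})$. Moreover, $s|a|\le G\sqrt\epsilon\,u$ and $|\alpha|\le C(|w|+|q|)$. Hence $(\mathcal M-\mathcal M_0)f$ and $R$ are both $O(\sqrt\epsilon(1+|q|^2))$.

Stationarity now gives $\langle(1+x)^{-2}\rangle\to0$, so $u\to\infty$ in probability. By Eq. (C7), $s\to s_0$ in probability, that is, $\epsilon u\to s_0/(G-s_0)$. Equation (C7) also shows that large values of $\epsilon u$ contribute only $O(\epsilon)$ to its mean. Finally, $\lambda|\alpha_2|=|\lambda^2a-q|$. This proves Eq. (16).

## Appendix D: Error of the linearized theory

It suffices to take $f$ real. Let $f_{t'}=e^{(t-t')\mathcal M_0}f$ for $0\le t'\le t$. In the variables $a/\sqrt{\mathcal N_0}$ and $p/\sqrt T$, the linear propagator and its noise covariance are bounded on this interval. So $f_{t'}$ is a polynomial in these variables with bounded coefficients.

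By Eq. (B4), these variables also have bounded moments in the true state. Since $\mathcal N_0\ge cT$, every moment norm of $\nabla^jf_{t'}$ is $O(T^{-j/2})$.

Differentiating $\langle\tilde f_{t'}\rangle_{t'}$ gives three terms:

- The nonlinear drift $(\mathcal M-\mathcal M_0)f_{t'}$, which is bounded by $C\epsilon u^{3/2}|\nabla f_{t'}|$.
- The remainder $R$.
- The time derivative of the corrector, which obeys the same bound as $R$ in Eq. (6).

The correctors at the two endpoints contribute $O(\sqrt\epsilon)$. Integrating over $t'$, we obtain

$$
\big|\langle f\rangle_t-\langle f\rangle_t^{\rm lin}\big|\le C\Big[\epsilon\mathcal N_0^{3/2}T^{1/2}+\sqrt{\epsilon T}\big(1+\sqrt{\epsilon\mathcal N_0}\big)+\sqrt{\epsilon\mathcal N_0}\Big].
$$

The first term equals $\zeta$, and both $\epsilon T$ and $\epsilon\mathcal N_0$ are at most $C\zeta$. This proves Eq. (17).
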